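\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dff}[1]{\textbf{\emph{#1}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finitary isomorphisms of Sinai billiard flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Ornstein theory, the flow of a Sinai billiard is isomorphic to the Totoki flow of the same entropy. We prove that if the horizon is finite, then the isomorphism can be made finitary: it is a homeomorphism once null sets are removed. Hence entropy classifies these billiards up to finitary isomorphism. If the table has a corridor, then no such isomorphism exists.
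\end{abstract}

\maketitle

\section{Introduction}

A \dff{flow} is a separable metrizable space with a Borel probability measure and a measure-preserving action of $\R$. Two flows are \dff{finitarily isomorphic} if there is a measure-preserving equivariant homeomorphism between invariant subsets of full measure. This is the notion of Keane and Smorodinsky \cite{KS}, in the topological form of Denker and Keane \cite{DK}. It says that, almost surely, a finite piece of the input known to finite accuracy determines a given piece of the output to a given accuracy, and conversely.

A \dff{Sinai billiard} is a particle moving at unit speed on the two-dimensional torus and reflecting off finitely many disjoint convex scatterers, whose boundaries are $C^3$ with positive curvature. Its flow preserves the Liouville measure. Lift the table to the plane. The billiard has \dff{finite horizon} if every line meets the interior of a scatterer, and it has a \dff{corridor} if some open strip meets no scatterer.

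A \dff{Totoki flow} is obtained by tossing a coin independently and letting heads and tails last for two times whose ratio is irrational. Formally, it is the special flow over a Bernoulli shift on two symbols under this two-valued roof. By rescaling time, there are Totoki flows of every finite positive entropy.

\begin{theorem}[Gallavotti and Ornstein \cite{GO}, Ornstein \cite{O1,O2}]
\label{old}
The flow of a Sinai billiard is isomorphic to every Totoki flow of the same entropy.
\end{theorem}

The isomorphism in Theorem \ref{old} is only measurable. Soo \cite{Soo}, after giving finitary isomorphisms between Poisson processes and some continuous-time Markov chains, asked for finitary counterparts for other systems known to be Bernoulli. The finite entropy flows that he lists are Totoki flows, geodesic flows on negatively curved surfaces, and Sinai billiards. We prove the following.

\begin{theorem}
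\label{new}
The flow of a Sinai billiard with finite horizon is finitarily isomorphic to every Totoki flow of the same entropy. It is also finitarily isomorphic to every other such billiard flow, and to every geodesic flow on a compact negatively curved surface with its Liouville measure, that has the same entropy.

The flow of a Sinai billiard with a corridor is not finitarily isomorphic to any Totoki flow.
\end{theorem}

We will deduce Theorem \ref{new} from a general criterion, Theorem \ref{general}, which does not require a Markov partition.

\section{Bernoulli flows and finitary codes}

\subsection{Discrete time}
Keane and Smorodinsky proved that Bernoulli shifts, and mixing finite state Markov chains, are classified finitarily by entropy \cite{KS,KS2}. Rudolph \cite{Rud} extended this to countable state chains with exponential return times. In these results there is a visible event at which the process starts afresh. Without one, finitary isomorphism is much more delicate than isomorphism. Gabor \cite{Gab} showed that even a finitary factor of an i.i.d.\ process need not be finitarily Bernoulli. In particular, being a factor of a tower with exponential tails, as billiards are \cite{You}, is not enough.

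\subsection{Continuous time}
The finitary isomorphisms of flows in the literature that we know of concern infinite entropy. Soo and Wilkens \cite{SW} treated Poisson processes, Soo \cite{Soo} certain Markov chains, and Kosloff and Soo \cite{KoS} reflected Brownian motions. Spinka \cite{Spi} then characterized the renewal processes that are finitarily isomorphic to a Poisson process. These proofs store information in the exact position of a point, which is not possible in finite entropy. They also use regeneration times.

A billiard has no visible regeneration times. Its singularities are dense, so no finite observation can exclude that the conditional law of the future, given the past, lives on a tiny unstable curve. The future is then almost deterministic for a long time, and a finitary code must still work there.

\subsection{What we borrow}
We use markers and a form of the marriage lemma of \cite{KS}. We obtain the isomorphism as a limit of joinings, in the spirit of Burton, Keane, and Serafin \cite{BKS}. We measure the shortness of unstable curves by a function $Z$ that satisfies a growth lemma, as in \cite{You,CM}. The idea that a measure recovers its regularity after a partial observation appears in Demers and Liverani \cite{DL}.

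\section{The proof of Theorem \ref{new}}

\subsection{An outline of the proof}
We choose a sequence of local rules. Each rule says that when one flow displays a certain word, the other displays one of a certain set of words at nearly the same time. Each rule applies during a fixed fraction of time, and the rules become more and more accurate. If some joining obeys all the rules, then by ergodicity it is the graph of a finitary isomorphism.

We build joinings forward in time, by repeatedly cutting the two measures into pieces of equal mass. We never reveal the whole past. We cut only by tests that keep the mean of $Z$ bounded for \emph{every} reasonable input. A coupling designed for one reference input can then be used on other inputs, and this replaces regeneration.

\subsection{A criterion}
Let $\mu$ be an ergodic shift-invariant measure on $A^{\Z}$, where $A$ is finite or countable and the time-zero partition has finite entropy. A \dff{past} is a left-infinite sequence of symbols. Let $r$ be a H\"older function of the past that is bounded and bounded away from zero. Consider the special flow in which the symbol $x_n$ lasts for time $r(\ldots x_{n-1}x_n)$. The \dff{duration} of a word $w$ after a past $p$ is
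$$|w|_p=\sum_i r(pw_1\cdots w_i).$$
We write $C$, $c$, and $\theta<1$ for positive constants that may change, and $\asymp$ for equality up to such factors. If $p$ and $p'$ share their last $k\geq 0$ symbols, then $\big||w|_p-|w|_{p'}\big|\leq C\theta^k$.

Let $\mu_p$ be the conditional law of the future $\xi=\xi_1\xi_2\cdots$ given the past $p$. We assume it is defined on a set $P$ of full measure, and that $\mu_p(w)>0$ implies $pw\in P$ and $\mu_p(wv)=\mu_p(w)\mu_{pw}(v)$.

We call the flow \dff{tempered} if there are an integrable function $Z:P\to[1,\infty)$, a weight $\psi$ on words, a set $\cC\subset P$ on which $Z$ is bounded, and four distinct words $\la,\lb,\lc,\ld$ of equal length, called \dff{letters}, with the following properties.

\begin{enumerate}[({A}1)]
\item If $\mu_p(w)>0$, then $\mu_p(w)Z(pw)\asymp Z(p)\psi(w)$. For every $n$, the words of length $n$ have total weight at most $C$.
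\item The sum of $\mu_p(w)Z(pw)$ over the words of length $n$ is at most $C\theta^nZ(p)+C$.
\item No letter occurs in a concatenation of two letters, other than at its two ends. Furthermore:
\begin{enumerate}[(i)]
\item if $p\in\cC$ and $e$ is a letter, then $\mu_p(e)>0$ and $pe\in\cC$;
\item for each $B$ there are $n$ and $c>0$ such that $\mu_p(p\xi_1\cdots\xi_n\in\cC)\geq c$ whenever $Z(p)\leq B$;
\item for each $p$ and $n$, at most $C$ words $w$ of $n$ letters have $\mu_p(w)>0$ and $pw\notin\cC$.
\end{enumerate}
\item For each $\eps>0$, every word $u$ of sufficiently many letters satisfies, for all $n$,
$$\sum_{w\in A^n}\Big(\sup_{p\in\cC}\mu_{pu}(w)-\inf_{p\in\cC}\mu_{pu}(w)\Big)\leq\eps.$$
\item The periods $|w|_{w^\infty}$ of the words $w$ in the letters $\la,\lb$ generate a dense subgroup of $\R$. The same holds for $\lc,\ld$.
\end{enumerate}

For billiards, $Z$ will be the reciprocal of the length of the unstable manifold, $\psi$ the reciprocal of the expansion, and $\cC$ the set of unstable manifolds that cross a fixed rectangle.

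\begin{theorem}
\label{general}
Any two tempered flows of the same entropy are finitarily isomorphic.
\end{theorem}

\begin{proposition}
\label{examples}
Totoki flows, geodesic flows on compact negatively curved surfaces, and flows of Sinai billiards with finite horizon are finitarily isomorphic to tempered flows.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{new}]
The first part is immediate from Theorem \ref{general} and Proposition \ref{examples}.

Suppose that a billiard with a corridor is finitarily isomorphic to a Totoki flow. Let $U$ be a nonempty open set of unit vectors that collide within time one. By continuity, almost all of some nonempty open subset of the Totoki flow is mapped into $U$. That subset is visited whenever a certain finite word occurs. Hence the probability of avoiding $U$ during $[0,t]$ decays exponentially in $t$. However, the vectors near the middle of the corridor and within angle $c/t$ of its direction avoid $U$ during $[0,t]$, and they have measure at least $c/t$.
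\end{proof}

\section{The proof of Theorem \ref{general}}

Fix two tempered flows of entropy $h$. Every definition below applies to both.

\subsection{Some estimates}
Let $\Delta_0$ bound the durations of all letters and symbols, and set $\Delta=2\Delta_0+2$. A \dff{position} is a triple $(p,\hat p,t)$, where $p\in P$, $\hat p$ is any past, and $|t|\leq\Delta$. A \dff{path} is a position together with a future $\xi$. The future has law $\mu_p$, and its $n$th symbol ends at time $t+|\xi_1\cdots\xi_n|_{\hat p}$. Normally $\hat p=p$, but we will sometimes read a path with a slightly wrong clock.

A finite measure $m$ on positions also gives a measure on paths. We write $|m|$ for its mass and $Z(m)=\int Z(p)\,dm$. The \dff{$Z$-mass} of a set of paths at a stopping index $n$ is the integral of $Z(p\xi_1\cdots\xi_n)$ over the set.

By (A1) and (A3), if $u$ and $v$ are words of letters and $p\in\cC$, then $\mu_p(u)\asymp\psi(u)$ and $\psi(uv)\asymp\psi(u)\psi(v)$. A \dff{run} is a word in $\la,\lb$. Let $q(s)$ be the infimum, over positions with $p\in\cC$, of the probability that the future begins with a run of duration at least $s$. Let $n(s)$ be the first index whose time is at least $s$.

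\begin{lemma}
\label{est}
Let $m$ be a finite measure on positions.
\begin{enumerate}[(a)]
\item For all $s,l\geq0$, the $Z$-mass at $n(s)+l$ is at most $C|m|+Ce^{-cs}Z(m)$.
\item There is $n_1$ such that if $e^{-cs}Z(m)\leq|m|$, then paths of mass at least $c|m|$ have their past in $\cC$ at index $n(s)+n_1$.
\item The paths that begin with a run of duration at least $s$ have mass at most $Ce^{-cs}Z(m)$.
\item Fix $S$. Consider the paths that begin with a run $w$ of duration in $[s-S,s+S]$ such that $pw\notin\cC$ or $w$ is a power of $\la$. Their $Z$-mass at the end of $w$, summed over $w$, is $o(q(s))Z(m)$ as $s\to\infty$, uniformly in $m$.
\item Fix $\delta>0$ and a run $u$. There is $c'>0$ such that for large $s$, from every position with $p\in\cC$, with probability at least $c'q(s)$ the future begins with a run that ends with $u$ and has duration in $[s,s+\delta)$.
\end{enumerate}
Parts (c)--(e) also hold for words in $\lc,\ld$, with the corresponding $q$.
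\end{lemma}

\begin{proof}
(a) Choose $n_0$ and $\lambda<1$ with $C\theta^{n_0}\leq\lambda^{n_0}$ in (A2). Put
$$V(p)=\sum_{i<n_0}\lambda^{-i}\,\mathbb{E}_pZ(p\xi_1\cdots\xi_i).$$
Then $V\asymp Z$, and the mean of $V$ after one symbol is at most $\lambda V+C$. So for small $b>0$, the mean of $e^{b\cdot\text{time}}V$ increases by at most $Ce^{b\cdot\text{time}}$ at each symbol. Stop at $n(s)$, and then apply (A2) to $l$ more symbols.

(b) By (a) and Markov's inequality, half of the mass has $Z\leq C$ at $n(s)$. Now use (A3)(ii).

(c) From $\cC$, the next letter is $\lc$ with probability at least $c$. Hence the runs of $n$ letters have total weight at most $C(1-c)^n$. Now use (A1).

(d) By (A3)(iii), each $p$ has at most $Cs$ such words. Let $w$ be one of them, with $n\asymp s$ letters. Change two letters of $w$ and append a bounded number of $\la$'s. This gives $\binom n2$ runs of the same length, each of duration at least $s$ and weight at least $c\psi(w)$. Hence $\psi(w)\leq Cq(s)/s^2$, with $C$ depending on $S$. Now use (A1).

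(e) By (A5), the special flow over $\{\la,\lb\}^{\Z}$ has specification \cite[Proposition 5]{QS}. So there is $S$ such that, after any past, each duration in $[S-\Delta_0,S]$ is exceeded by less than $\delta$ by some run of bounded length that ends with $u$. Follow any run until its duration first reaches $s-S$, and then follow the appropriate one of these runs.
\end{proof}

\subsection{Tests and moves}
A \dff{state} is a finite measure $m$ on positions together with an integer $i\geq0$, its \dff{status}. The status will count how long the paths have been in a run. The state is \dff{$B$-proper} if
$$Z(m)\leq B|m|\ \text{ when } i=0,\qquad Z(m)\leq B\,m(p\in\cC)\ \text{ when } i\geq1.$$
Let $B_0$ be larger than $\sup_{\cC}Z+1$, than $4(C+1)$ with $C$ from Lemma \ref{est}(a), and than the mean of $Z$ under the flow-invariant measure. Let $B\geq4B_0$ be a large multiple of $B_0$. How large depends only on $\sup_\cC Z$ and the constants in (A1); see Step 5 below. \dff{Proper} means $B$-proper.

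A \dff{test} consists of a duration $T$, a stopping index $n$, a new status, and a weight $\phi\geq0$ that depends only on the first $n$ symbols of the future and their times. A path \dff{passes} the test if $\phi>0$. We require that the $n$th symbol of such a path ends within $\Delta-1$ of $T$. To apply the test to a state, multiply by $\phi$, move the first $n$ symbols into both pasts, and subtract $T$ from the clock.

A test is \dff{$(B',\kappa)$-safe} at status $i$ if it sends \emph{every} proper state $m$ of status $i$ to a $B'$-proper state of mass at least $\kappa\|\phi\|_\infty|m|$. When $B'\leq B$, compositions of safe tests are safe, with the product of the constants $\kappa$. Positive combinations of safe tests are safe with the same constants.

A \dff{move} is a finite list of \dff{outcomes}. Each outcome is a pair of tests $(\phi_o,\phi_o')$ of the same duration, one for each flow, and $\sum_o\phi_o=\sum_o\phi_o'=1$. A pair of paths \dff{follows} an outcome if each path passes its test.

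An \dff{$\eta$-situation} consists of two proper states $m,m'$, whose statuses are not both positive, and two positive functions $g,g'$ on paths, each with $\sup/\inf\leq e^\eta$, such that $gm$ and $g'm'$ have the same mass. We call $g$ and $g'$ \dff{distortions}. A move is \dff{balanced} if
$$\int\phi_o\,g\,dm=\int\phi_o'\,g'\,dm'\quad\text{for every }o.$$
The distortions are carried along with the paths, so each outcome of a balanced move with safe tests is again an $\eta$-situation. (No outcome will have two positive statuses.)

A \dff{procedure} with \dff{tolerance} $\eta$ assigns a balanced move to each $\eta$-situation. We require constants $B'\leq B$, $\kappa>0$, and $H$ such that all its tests are $(B',\kappa)$-safe and have duration at most $H$. By a \dff{branch} we mean a sequence of outcomes of successive moves.

Fix a large time $\tau$. From status $0$, a path passes the \dff{run test} if its future contains a run that begins by time $\tau/2$ and has a letter ending at or after time $\tau$. From status $i\geq1$, it passes if its future begins with a run that has a letter ending at or after time $\tau$. We stop at the end of the first such letter, and the new status is $i+1$. All other paths pass the \dff{idle test}, which stops at $n(\tau+\Delta_0)$ and has new status $0$. Both tests have duration $\tau$.

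\begin{lemma}
\label{base}
If $\tau$ is large, then for some $\kappa$ both tests are $(B_0,\kappa)$-safe, and the run test takes at most $1/8$ of the mass of any proper state.
\end{lemma}

\begin{proof}
The last claim follows from Lemma \ref{est}(a),(c). The idle test is then safe by Lemma \ref{est}(a).

Consider the run test from status $0$. Apply Lemma \ref{est}(b) just before time $\tau/2$. The paths that pass and end in $\cC$ have mass at least $cq(\tau/2+C)|m|$. A run that passes has a letter starting at one of boundedly many indices near $\tau/2$. So by Lemma \ref{est}(a),(d), the paths that pass and end outside $\cC$ have $Z$-mass $o(q(\tau/2+C))|m|$.

From positive status, the corresponding bounds are $q(\tau+\Delta)m(p\in\cC)$ and $o(q(\tau+\Delta))Z(m)$.
\end{proof}

We now fix $\tau$, and constants may depend on it. The \dff{base move} has three outcomes. It pairs the run test of each flow with a multiple of the idle test of the other, and it pairs what is left of the two idle tests. By Lemma \ref{base} the multiples can be chosen to balance the move. This gives a procedure $\cP_0$ with tolerance $1/10$.

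All our procedures will have two further features. First, they make the base move whenever a status exceeds $H/\tau$. Second, apart from occasional \dff{resets}, each path passes run and idle tests one after another, read with clocks that are wrong by at most one. At a reset, both paths have just read $\lc$ and both statuses are set to $0$. It follows that, in a branch started from statuses $0$, statuses are \dff{reliable}:
\begin{itemize}
\item A path with status $i\geq1$ has just read a run of duration at least $(i-1)\tau$.
\item If a path has been in a maximal run for time $s\geq3\tau$, and the run began during the branch, then its status is within $3$ of $s/\tau$.
\end{itemize}

\subsection{Markers}
\label{markers}
Given a procedure $\cP$, we add a marker to it as follows. Call one flow the \dff{owner} and the other the \dff{partner}. Fix $\eps'\in(0,1/10)$, a small $\delta$ that divides $\tau$, and $k$ with $C\theta^k\leq\delta$. We will choose $k\ll K\ll k'\ll N$, with $N\geq10H/\tau$.

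When the owner's status is in $[N,2N]$, we make a \dff{marker move} in place of the move of $\cP$. It consists of base moves, which we call its steps, repeated until the owner's status is $0$ or $4N$. The partner is idle as long as the owner's run continues. So at the start of each step the partner's weight is $\lambda\chi$, where $\lambda$ is a number and $\chi$ is the indicator of having been idle so far.

In each step that starts with status in $[3N,4N)$, we split off some further outcomes, called \dff{launches}. Cut $[0,\tau)$ into intervals $J$ of length $\delta$, and let $J'=J+|\lc|_{\la^\infty}$, using the owner's letters. There is one launch for each $J$. It ends the move at the left endpoint of $J'$, and it is a reset.
\begin{itemize}
\item The owner's test is that the run ends during $J$, ends with $\la^{k'}$, and is followed by $\lc$. It stops after this $\lc$.
\item The partner's test is $\lambda_J\chi F_J$. Here $F_J$ indicates that the path contains a word in $\lc,\ld$ that starts by the middle of the $K$th preceding step, ends with $\lc^k$, and ends during $J'$. It stops at the first such end. The number $\lambda_J$ balances the outcome.
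\end{itemize}
The owner's run test is paired with a multiple of the partner's idle test, as before. What remains of the partner is divided according to its run and idle tests, and what remains of the owner is divided proportionally.

Note that a path with $F_J=1$ is automatically idle in the $K$ preceding steps. So the partner's launch test does not look beyond its stopping index.

Let $u=\la^{k-1}\lc$ for the owner and $u=\lc^k$ for the partner. Call a position \dff{good} if $p\in\cC u$.

\begin{lemma}
\label{launch}
The parameters can be chosen, with $K$ and $N$ as large as we like, so that the marker move is well defined and all its tests are $(2B_0,\kappa')$-safe for some $\kappa'>0$. Moreover, for every proper input, a launch produces a $B_0$-proper state with $|t|\leq2\delta$ and the following property. The $Z$-mass of its positions that are not good is at most $\eps'$ times the mass of its good positions. For the owner, this holds even if we count only the good positions that end with $\lb\la^{k'}\lc$.
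\end{lemma}

\begin{proof}
By Lemma \ref{base}, both states are proper at the start of each step, and the partner's state there has status $0$.

Start the partner $K$ steps earlier, and normalize its mass. Let $s$ be the time from the middle of that step to $J'$. By Lemma \ref{est}(b),(e), the good paths with $F_J=1$ have mass at least $c'q(s+C)$, where $c'$ depends on $\delta$ and $k$. By Lemma \ref{est}(a),(d), the other paths with $F_J=1$ have $Z$-mass $o(q(s+C))$. This proves the claim about the partner for large $K$. Fix $K$. Then $\chi F_J$ has at least a fixed fraction of the mass of $\chi$.

Start the owner $n$ steps earlier, where $(n+2)\tau$ is just below the duration of $\la^{k'}$. From there, the paths that are launched in the present step begin with a power of $\la$. By Lemma \ref{est}(d), as $k'\to\infty$ their mass is negligible compared with the mass of the paths that pass the next $n$ run tests. So for large $k'$, the launches take at most $1/10$ of the owner's mass in the step, and $\sum_J\lambda_J\leq\lambda/10$. Thus the move is well defined. Its other tests are safe: the owner's idle test keeps half of the mass, and the partner's tests are multiplied by functions that vary by a factor of at most two.

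Finally, fix $k'$ and start the owner at the beginning of the move. Lemma \ref{est}(e), applied to the run $\lb\la^{k'}$, and Lemma \ref{est}(d) prove the claim about the owner for large $N$. All the lower bounds on mass are uniform over proper inputs, which gives $\kappa'$.
\end{proof}

A launch should be nearly visible to the owner. A \dff{wide marker} is a word $w\lc$, where $w$ is a run that ends with $\la^{k'}$ and has $|w|_{\la^\infty}\geq(3N-2)\tau$, and no shorter final segment of $w$ has these properties. A \dff{sure marker} is a word $\lc\la^lw\lc$, where $w\lc$ is a wide marker ending with $\la^{k'+1}\lc$, and $\la^l$ is a fixed word of duration about $10\tau$.

Since statuses are reliable, every launch occurs at the end of a wide marker. Conversely, suppose that a path reads a sure marker, and that the moves of $\cP$ or the marker move are being made throughout its run. The moves of $\cP$ last at most $N\tau/10$, so one of them ends with status in $[N,2N]$. The path is then launched at the end of the marker.

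\begin{lemma}
\label{first}
There is $c_1>0$, independent of the parameters, with the following property. For large $N$ there is an integer $I$, growing exponentially in $N$, such that whenever $Z(m)\leq B|m|$ and $I/2\leq n\leq I$, paths of mass at least $c_1|m|/I$ satisfy the following: a sure marker ends at index $n$, the past at its start is in $\cC$, and no other wide marker lies among the first $n$ symbols.
\end{lemma}

\begin{proof}
Let $\beta$ be the total weight of the wide markers. It decays exponentially in $N$, and the sure markers have total weight at least $c\beta$. Let $I=\lfloor c_*/\beta\rfloor$, and normalize $m$.

By (A2) and (A3), the first two conditions hold with probability at least $c\beta$. An earlier wide marker ends with $\lc$, so it ends before the last one begins. By (A1) and (A2), the probability that wide markers end at $n$ and at a given earlier index, without overlapping, is at most $C\beta^2$. The probability we want is therefore at least $c\beta-CI\beta^2$. Take $c_*$ small.
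\end{proof}

\subsection{Classes}
\label{classes}
We need to group words so that there are exponentially fewer groups than words. Fix a large integer $M$. A \dff{site} is an occurrence of $\lc v\lc$, where $v$ is a run of $3M$ letters. Its \dff{middle} consists of the central $M$ letters. Fix $\delta$ and a past $p$, and measure time from $p$. Two words are in the same \dff{class} if they agree outside the middles of their sites, and if corresponding sites end in the same interval $[n\delta,(n+1)\delta)$.

Suppose that $C\theta^M\leq\delta$. Then in two words of the same class, corresponding symbols outside the sites have times within $2\delta$. A word that contains $\lc$ and is shorter than $M$ letters cannot meet a middle. Hence such short words occur in the same places in the two words, and they end at times within $2\delta$.

\begin{lemma}
\label{count}
For all large $M$ there is $\gamma>0$ such that the following holds for almost every $p$ and every $L_0$. With $\mu_p$-probability tending to one as $L\to\infty$, every prefix $w$ of the future with duration in $[L-1,L+L_0]$ is \dff{typical}, meaning that:
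\begin{enumerate}[(a)]
\item $e^{-(h+\gamma)L}\leq\mu_p(w)\leq e^{-(h-\gamma)L}$;
\item sites occupy at most a tenth of its duration;
\item its class belongs to a given list of at most $e^{(h-3\gamma)L}$ classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the frequency of sites. It is positive, and $\alpha M\to0$ as $M\to\infty$. Parts (a) and (b) follow from the ergodic theorem and Abramov's formula.

Erasing the middles gives a factor of the shift. By the chain rule, this lowers the entropy by at least $\alpha$ times the conditional entropy of a middle given all the other symbols. We claim that this conditional entropy is at least $cM$.

By (A1) and (A3), given that there is a site, the past at the start of its middle is in $\cC$ with probability at least $c$. Condition on such a past and on the last $M$ letters of the run. The probability of a middle $v$ is then comparable to a constant multiple of $\psi(v)$. So each letter of $v$ takes either value with probability at least $c$, given the others, and $v$ has entropy at least $cM$. By (A4), the laws of the future after the site, for the different $v$, have a common part of mass at least $1/2$. Hence revealing that future leaves at least half of the entropy. This proves the claim.

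Given the erased word and the interval in which one site ends, there are at most $CM/\delta$ possibilities for the next interval. Apply the Shannon--McMillan--Breiman theorem to the factor. The exponential growth rate, per symbol, of the number of classes is then less than the entropy of the shift by at least $\alpha\big(cM-2\log(CM/\delta)\big)$. This is positive for large $M$.
\end{proof}

\subsection{Adding a rule}
A \dff{rule} consists of an owner, a marker with its number $I$ from Lemma \ref{first}, a finite set of \dff{certified} words of the owner, and, for each certified word $x$, a finite set $D(x)$ of words of the partner, called its \dff{targets}. An \dff{occurrence} of the rule is a sure marker followed by a certified word $x$, such that no other wide marker lies among the $I$ symbols that end with the sure one. We call the sure marker together with $x$ the \dff{core}. The occurrence is \dff{honoured with error $e$} if the partner has a word of $D(x)$ that ends within time $e$ of the end of $x$.

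Fix numbers $\delta_j$ that divide $\tau$, with $\sum_j\delta_j\leq1/100$. Given $\cP_{j-1}$, we construct the $j$th rule and a procedure $\cP_j$. The owner alternates with $j$. We use $\delta=\delta_j$ throughout. We take $K\tau$, $N\tau$, and $M$ much larger than the lengths and durations of all earlier cores and targets, and $M\geq j$. No constant $C$ or $c_i$ below depends on $j$.

\medskip
\noindent\emph{Step 1: an end marker.}
Add to $\cP_{j-1}$ a marker with $\eps'=c_1/100$, and call it the \dff{end marker}. This gives a procedure $\cP'$. Let $\eta$, $\kappa$, and $H$ be its constants. Then fix $M$ and $\gamma$ as in Lemma \ref{count}, for both flows.

Let $L$ be large, and measure time from a given past. A \dff{candidate} is a word of the owner, of duration in $[L+1,L+L_0]$, that ends with a sure end marker and has no other wide end marker ending after time $L-1$. No candidate is a proper prefix of another. Apply Lemma \ref{est}(a) shortly before time $L$, and then Lemma \ref{first}. We obtain $L_0$, independent of $L$, such that from any past in $\cC$ the future begins with a candidate with probability at least $c_1/2$.

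\medskip
\noindent\emph{Step 2: a reference coupling.}
Choose $\eps$ much smaller than $\eta\kappa c_1$. Add to $\cP'$ a second marker, the \dff{start marker}, with $\eps'=\eps$ and with $k$ so large that (A4) holds for $\eps$. This is the marker of the new rule. Its parameter $N$ will be taken large, and we set $L=c_2I$. Here $c_2$ is small enough that $5L$ is less than the duration of any $I$ symbols.

For each flow fix a good past $p_*\in\cC u$ that satisfies Lemma \ref{count}, and put $\omega_*=\mu_{p_*}$. Classes and candidates are defined with respect to $p_*$. On words of a fixed length, long enough to have duration more than $4L$, put
$$\omega^-(w)=(1-\eps)\inf_{p\in\cC}\mu_{pu}(w),\qquad \omega^+(w)=\sup_{p\in\cC}\mu_{pu}(w)+C\eps\psi(w).$$
By (A1) and (A4), the measure $\omega^+-\omega^-$ has mass at most $C\eps$. By Lemma \ref{launch}, after any launch of the start marker the normalized undistorted law of the future lies between $\omega^-$ and $\omega^+$. So does $\omega_*$.

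Apply $\cP'$ repeatedly, starting from the point masses at the two positions $(p_*,p_*,0)$, with statuses $0$ and no distortion. The weights $\phi_o,\phi'_o$ of a branch $o$ are then functions of the future words alone. Let $\pi_o$ be their common mass. We stop a branch at the first launch of the end marker at or after time $L$, or when its duration reaches $2L$, or when it has an \dff{accident}. An accident means that, for one of the flows,
$$(\omega^+-\omega^-)(\phi_o)>\eta\kappa\pi_o/100.$$
We call the stopped branches \dff{leaves}. The leaves with an accident have total mass at most $C\eps/(\eta\kappa)$.

Let $o$ be a leaf. Its parent $o^-$ had no accident, and the last test $\phi$ is safe. Hence
\begin{equation}
\label{close}
(\omega^+-\omega^-)(\phi_o)\leq\|\phi\|_\infty\,\frac{\eta\kappa\pi_{o^-}}{100}\leq\frac{\eta\pi_o}{100}.
\end{equation}
Thus every leaf has almost the same mass after any launch as it has under $\omega_*$.

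\medskip
\noindent\emph{Step 3: the certified words.}
Choose a leaf $o$ with probability $\pi_o$, and then choose independently the two words $x,y$ that it has read. Call a word $w$ \dff{listed} if it is typical, $p_*w\in\cC$, and $\omega^-(w)\geq\omega_*(w)/2$; for the owner we also require $w$ to be a candidate. There are finitely many listed words. Let $\rho(x,y)$ be the probability that the leaf ends with a launch of the end marker and reads the listed words $x$ and $y$.

We claim that $\rho$ has mass at least $c_1/4$ when $N$ is large. The two futures have laws $\omega_*$. If the owner's future begins with a candidate, and there is no accident, then the leaf ends with a launch at the end of that candidate. By Lemma \ref{launch}, such leaves end outside $\cC$ with probability at most $c_1/50$. By the maximal inequality, a future has a prefix with $\omega^-<\omega_*/2$ with probability at most $C\eps$. Lemma \ref{count} deals with typicality. This proves the claim.

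By (A1), a listed word satisfies
\begin{equation}
\label{listed}
\psi(w)\leq C\omega_*(w)\leq 2C\omega^-(w).
\end{equation}
So after any launch of the start marker, the normalized and distorted mass of a listed word $w$ is at most $C_1\omega_*(w)$, for some $C_1\geq1$.

Sum $\rho/20$ over classes. This gives weights on the edges of a bipartite graph, whose vertices are the classes $E$ of the owner and the classes $D$ of the partner. While the support contains a cycle, alternately add and subtract along the cycle until an edge vanishes. We arrive at weights $\nu(E,D)$ with the same marginals, supported on a forest within the original support. The forest has at most $2e^{(h-3\gamma)L}$ edges.

For each edge choose a set $A(E,D)$ of listed words in $E$, so that these sets are disjoint and
$$\frac{\nu(E,D)}{4C_1}-e^{-(h-\gamma)L}\leq\omega_*\big(A(E,D)\big)\leq\frac{\nu(E,D)}{4C_1}.$$
This can be done greedily, since the listed words of $E$ have $\omega_*$-mass at least $\sum_D\nu(E,D)$, and each has mass at most $e^{-(h-\gamma)L}$. The words of $A(E,D)$ are the certified words, and their targets are the listed words in $D$. Summing over the edges, for large $N$ we obtain
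\begin{equation}
\label{mass}
\omega^-(\text{certified words})\geq c_3>0.
\end{equation}

\medskip
\noindent\emph{Step 4: the move.}
The procedure $\cP_j$ has tolerance $\eta/100$. It is $\cP'$ with the start marker added, except that each launch of the start marker is extended by the following \dff{window}. Normalize the two distorted measures to have mass one, and measure time from the launch.

First we copy the reference. For each leaf $o$, apply $\phi_o$ and $\phi_o'$ to the actual futures, and scale each so that it has distorted mass $\pi_o/2$. This amounts to reading the paths with the clock of $(p_*,p_*,0)$, which is wrong by at most $3\delta$. Since tests are safe for every proper input, each copied leaf is an $\eta$-situation.

By \eqref{close}, the scaled weights of the owner add up to a function $f$ with values in $[\frac12e^{-\eta/40},\frac12e^{\eta/40}]$. The same holds for the sum $f'$ for the partner. What remains is the launched pair of states, with its distortions multiplied by $1-f$ and $1-f'$. This is also an $\eta$-situation.

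Next we set aside a \dff{pool}. From each copied leaf, take on both sides one twentieth of the mass that the leaf contributes to $\rho$, word by word. Since $\omega^-\geq\omega_*/2$ on listed words, this takes at most half of the weight of any word in the leaf. The leaf remains balanced, and the pool has the marginals of $\rho/20$.

Now apply $\cP'$ to what is left of the copied leaves, and to the remainder, until each branch has duration at least $3L$. While doing so we make \dff{exchanges}. Consider a launch of the end marker, including one that ends a copied leaf, at which some of the owner's paths have just completed a certified word $x$. Move the whole weight of these paths into the pool. Separate off a multiple of the partner's weight with the same mass. Pair it with mass drawn from the pool, consisting of uncertified words in the class of $x$. These new outcomes are continued with $\cP'$ like the others.

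The pool is large enough. In a class $E$ it has mass $\sum_D\nu(E,D)$, while all the certified words of $E$ have mass at most a quarter of this. The exchanges do not change the mass of any class in the pool. Every path that begins with a certified word is launched at the end of that word, in every branch, because the word ends with a sure end marker. So at the end the pool contains all the weight of all certified words.

Finally we pair up the pool. Allot to each edge $(E,D)$ mass $\nu(E,D)$ from the class $E$, including all of $A(E,D)$, and pair it with the same mass from the class $D$. We regard each resulting pair of words as an outcome, which ends with these words and is a reset.

\medskip
\noindent\emph{Step 5: safety.}
The extended move is finite and balanced, and its weights add up to one on each side. The functions $f$ and $f'$ depend only on symbols read before time $3L-\Delta$. On paths that begin with a listed word $x$, the function $f$ depends only on $x$. So the final weights are tests. They are composed from boundedly many tests of $\cP'$ and of the start marker, together with the following operations.
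\begin{itemize}
\item Selecting a listed word after a launch of the start marker. By \eqref{listed}, for every proper input this gives a $CB_0$-proper state and keeps a definite fraction of the mass.
\item Removing the certified words at a launch of the end marker. Certified words end with $\la^{k'+1}\lc$, so the positions that end with $\lb\la^{k'}\lc$ remain. By Lemma \ref{launch} the state stays $B_0$-proper and keeps a definite fraction of the mass.
\item Taking the pool out of a leaf. For the owner this also spares those positions. For the partner it multiplies a $B_0$-proper state by a function with values in $[1/2,1]$.
\item Multiplying at the end by $1-f$ or $1-f'$. This increases the constant $B'$ by a factor of at most $e^{\eta}$.
\end{itemize}
The tolerances of the successive procedures add up to less than $\log2$. So all the constants $B'$ are at most $B$, provided that $B$ is at least twice the larger of $2B_0$ and the constant $CB_0$ above. That constant does not depend on $\tau$. Hence $\cP_j$ is a procedure, and it has the two features listed after Lemma \ref{base}.

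\subsection{The rules are honoured}

\begin{lemma}
\label{honour}
Suppose that two paths follow a finite branch of $\cP_j$ that starts from statuses $0$. Suppose that each move is read with clocks wrong by at most $e\leq20\sum_{l>j}\delta_l$. Let $i\leq j$. Then every occurrence of the $i$th rule whose core, apart from its first letter, lies among the symbols read is honoured with error $2e+20(\delta_i+\cdots+\delta_j)$. Here, in the definition of an occurrence, we may disregard wide markers that began before the branch.
\end{lemma}

\begin{proof}
We use induction on $j$. First let $i=j$. A window starts at the end of a wide marker and lasts at most $3L+H$. By the choice of $L$, no window is in progress during the sure marker of an occurrence. So the paths are launched at the end of this marker. The owner then reads a certified word $x$, so the pair follows a pool outcome in which the partner reads a word of $D(x)$.

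The classes of these two words contain a pair in the support of $\rho$, whose words end within $4\delta_j$ of each other under the reference clocks. On each side, changing the word within its class costs $2\delta_j$, and changing the clock costs $3\delta_j+e$. This gives the bound.

Now let $i<j$. Cut the branch at the launches of the two new markers, and at the ends of pool outcomes. Just before each cut, the owner reads a very long run followed by $\lc$, and the partner reads a very long word in $\lc,\ld$. An earlier core begins with $\lc$ followed by a run, and it ends with a run followed by $\lc$. So no earlier core ends in the second half of one of these long words, and none straddles a cut, except possibly in its first letter. It is therefore enough to consider each piece separately.

Consider a piece that was not affected by an exchange or by the pairing of the pool. The steps of the new marker moves are base moves, made at statuses where $\cP_{j-1}$ also makes base moves. So, until its last step, the piece follows a branch of $\cP_{j-1}$, with clocks wrong by at most $e+3\delta_j$. The induction hypothesis applies.

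In any other piece, the two words are in the same classes as two words that follow such a branch. Earlier cores, wide markers, and targets contain $\lc$ and are shorter than $M$ letters. By Section \ref{classes}, they occur in the same places in both. Changing the words and the clocks, together with the error $3\delta_j$ above, adds less than $20\delta_j$ to the error.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{general}]
A random point of either flow gives a position, namely its past up to and including the current symbol, and the time at which that symbol ends. The two invariant measures thus form a situation with statuses $0$.

Apply $\cP_j$ until every branch has duration at least $S$, and couple the two measures independently within each branch. This is a coupling of the two invariant measures. Average it over the times in $[0,S]$, and take a weak limit as $S\to\infty$. Then take a weak limit as $j\to\infty$. The marginals are fixed, so these families are tight. Honouring a rule with a given error is a closed condition. So by Lemma \ref{honour} we obtain a joining $\Lambda$ such that, on its support, every occurrence of the $j$th rule is honoured with error $20\sum_{l\geq j}\delta_l$.

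Consider an occurrence of the $j$th rule, with certified word $x$. The partner reads a word in a known class, ending at a nearly known time. Take a time during $x$ at which the partner is outside the sites and at least $M$ letters from the ends of its word. Then we know the partner's symbols over nearly $M$ letters on both sides, and we know their times up to an error that tends to zero with $j$. By Lemma \ref{count}(b), such times make up at least half of the duration of $x$.

By Lemma \ref{first} and \eqref{mass}, occurrences have frequency at least $c/I$. Their certified words are disjoint and last at least $L=c_2I$. Hence there is an open set $U_j$ in the owner's flow, of measure at least $c>0$, with the following property. Each point of $U_j$ has a neighbourhood whose partners in the support of $\Lambda$ form a set of diameter at most $\eps_j$, where $\eps_j\to0$. Here we use the Bowen--Walters metric, which is complete.

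Let $G$ be the set of points in the support of the first measure for which the set of partners of a neighbourhood converges to a single point, as the neighbourhood shrinks. The set $G$ is invariant. It contains almost every point that lies in infinitely many of the sets $U_j$ owned by the first flow. So it has positive measure, and by ergodicity it has full measure. The limit point is a continuous equivariant function $\Phi$ on $G$, and $\Lambda$ is carried by its graph.

In the same way we obtain a set $G'$ and a map $\Phi'$ for the second flow. The restriction of $\Phi$ to $G\cap\Phi^{-1}(G')$ is a measure-preserving homeomorphism onto its image, with inverse $\Phi'$.
\end{proof}

\section{The proof of Proposition \ref{examples}}

\subsection{Billiards}
Let $F$ be the collision map of a billiard with finite horizon. Let $\mathcal S$ be the set of grazing collisions and their preimages. We use the homogeneity strips of \cite{BD2}: the $l$th strip, for $l\geq l_0$, consists of the collisions at angle between $(l+1)^{-\sigma}$ and $l^{-\sigma}$ from grazing, where $\sigma\geq2$ is fixed, and the remaining collisions form one central strip. The theory in \cite{CM} is written for $\sigma=2$ and holds for every such $\sigma$.

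The symbol of a collision $z$ records the connected component of the complement of $\mathcal S$ that contains $z$, and the strip that contains $Fz$. This partition has finite entropy. We write $[w]$ for the cylinder of a word $w$. Let $\psi(w)$ be the supremum, over unstable curves and their points in $[w]$, of the reciprocal of the expansion along $w$. It is submultiplicative. We use the following known facts.

\begin{enumerate}[({B}1)]
\item \emph{Coding and distortion} \cite[Chapters 4 and 5]{CM}, \cite[Section 3]{BD1}. An unstable curve meets each cylinder in a connected set. Points that share $n$ past symbols lie within $C\theta^n$ of one unstable curve. If they also share $n$ future symbols, then they lie within $C\theta^n$ of each other. The reciprocal of the expansion along $w$ is comparable to $\psi(w)$ throughout $[w]$. For almost every past $p$, the points with this past form a homogeneous unstable manifold $W_p$. The conditional density on $W_p$ is comparable to $1/|W_p|$, and $1/|W_p|$ is integrable.

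\item \emph{The growth lemma} \cite[Chapters 5 and 7]{CM}. The words of length $n$ whose cylinders meet $W_p$ have total weight at most $C\theta^n+C|W_p|$.

\item \emph{Exact growth} \cite[Section 3]{BD2}. The words of length $n$ have total weight at most $C$. This is the time reversal of the estimate $Q_n(t)\asymp e^{nP(t)}$ of that paper at $t=1$, where $P(1)=0$.

\item \emph{A rectangle} \cite[Section 8]{You}, \cite[Chapter 7]{CM}. There is a rectangle $Q$, bounded by two stable and two unstable manifolds, with the following properties. For each $B$ there are $n$ and $c>0$ such that, if $|W_p|\geq1/B$, then a fraction at least $c$ of $W_p$ lies at time $n$ on homogeneous components that cross $Q$. There are also arbitrarily many \dff{branches of $Q$}: words $w$ for which $[w]$ contains a stable subrectangle $Q_w$ of $Q$ that is mapped onto an unstable subrectangle of $Q$.

\item \emph{Stable manifolds} \cite[Chapter 5]{CM}. If the homogeneous stable manifold of $z$ ends within distance $\theta_1^k$ of $z$, where $\theta_1<1$, then for some $n\geq0$ the point $F^nz$ is within $C\theta^{k+n}$ of $\mathcal S$ or of the boundary of its strip; here $\theta<1$ depends on $\theta_1$. The Jacobian of the stable holonomy between two unstable manifolds tends to one, uniformly, as they approach each other.

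\item \emph{Temporal distance} \cite[Section 6.11]{CM}. The time gained in going around a quadrilateral of stable and unstable manifolds is a nonzero constant times the invariant measure of the quadrilateral.
\end{enumerate}

By (B1), the coding is a homeomorphism between sets of full measure. The free path is H\"older on each component, so it is H\"older in the symbolic metric. Extend it to a bounded H\"older function on the full shift. By Sinai's lemma \cite[Proposition 1.2]{PP} and averaging, it is cohomologous, by a continuous function, to a positive H\"older function of the past. So the billiard flow is finitarily isomorphic to a special flow of the required form.

Put $Z(p)=C/|W_p|\geq1$. By (B1), if $\mu_p(w)>0$, then $\mu_p(w)\asymp\psi(w)|W_{pw}|/|W_p|$. With (B3) this gives (A1), and with (B2) it gives (A2).

Let $\cC$ be the set of pasts for which $W_p$ crosses $Q$. Choose the letters to be long concatenations of branches of $Q$, of equal length, that generate a horseshoe in the interior of $Q$. Two generic long concatenations do not overlap over half of their length, so we can meet the first requirement of (A3). Parts (i) and (ii) follow from (B4).

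Since the letters are long, (B1) shows that a point lies well inside $Q$ whenever its previous and next words are letters. Consider a word $e\,v\,e'$, where $e,e'$ are letters and $v$ is a nonempty word of letters. If it has positive probability after $p$, then $W_{pe}$ meets $Q_v$. If $W_{pe}$ crosses $Q_v$, then $peve'\in\cC$. Otherwise an endpoint of $W_{pe}$ lies in $Q_v$, which happens for at most two $v$ of each length. This gives (iii).

For (A5), take the four points of the horseshoe with past $\la^\infty$ or $\la^\infty\lb\la^n$, and future $\la^\infty$ or $\la^n\lb\la^\infty$. By (B6), their temporal distance is nonzero and tends to zero as $n\to\infty$. It is a limit of integer combinations of periods of words in $\la,\lb$. So these periods generate a dense group. The same argument applies to $\lc,\ld$.

It remains to prove (A4). We first show that small sets remain negligible even when each word may choose its own unstable curve.

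\begin{lemma}
\label{small}
If a set $E$ has diameter at most $\ell$, then for all $n$,
$$\sum_{w\in A^n}\ \sup_W\,\big|W\cap E\cap[w]\big|\leq C\ell^c,$$
where the supremum is over unstable curves $W$.
\end{lemma}

\begin{proof}
There are $m$ and $\ell_0$ such that
\begin{equation}
\label{onestep}
\sum\psi(v)^{3/4}\leq1/2,
\end{equation}
where the sum is over the words $v$ of length $m$ whose cylinders meet any given set of diameter at most $\ell_0$. This is the usual one-step estimate. Indeed, by the complexity bound \cite[Chapter 5]{CM}, such a set meets at most $Cm$ cylinders if we ignore the strips. A word that stays in the central strip has weight at most $C\theta^m$. A collision in the $l$th strip contributes a factor $Cl^{-\sigma}$, and the sum of $l^{-3\sigma/4}$ over $l\geq l_0$ is small. So we choose $m$, then $l_0$, and then $\ell_0$.

On a component, $F$ is a smooth function of $z$ and of the cosine of the next collision angle, and the square of this cosine is smooth. So on the cylinder of a symbol, $F$ is Lipschitz with a constant comparable to its expansion. Since the expansion is also uniformly exponential, the image of $E\cap[v]$ at the end of $v$ has diameter at most $C\ell\psi(v)^{-C}$.

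The sum in the lemma increases with $n$, so we may consider only lengths that are multiples of $m$. Call a word $v$ \dff{small} if its cylinder meets $E$ and this bound on the diameter is at most $\ell_0$ for $v$ and its prefixes. By \eqref{onestep}, the sum of $\psi(v)^{3/4}$ over the small words and their extensions by $m$ symbols that meet $E$ is at most $2$.

A small word $w$ contributes at most $C\min(\ell,\psi(w))\leq C\ell^{1/4}\psi(w)^{3/4}$. Any other word that meets $E$ has a shortest prefix $v$ that is not small, and $\psi(v)\leq C\ell^{c}$. By (B3), the words with this prefix contribute at most $C\psi(v)\leq C\ell^{c/4}\psi(v)^{3/4}$. Now sum.
\end{proof}

Let $u=u_1u_2$ be a word of $k+2$ letters, where $u_2$ consists of two letters. The curves $W_{pu_1}$, for $p\in\cC$, all cross $Q$ and lie within $C\theta^k$ of each other. Let $m_p$ be the conditional measure on $W_{pu_1}\cap Q$, normalized. These measures have densities that agree, under stable holonomy, up to factors tending to one as $k\to\infty$. The law $\mu_{pu}$ is obtained from $m_p$ by conditioning on $[u_2]$, which has mass at least $c$ and meets the curve well inside $Q$. So it suffices to prove (A4) for the measures $m_p$ restricted to $[u_2]$.

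Let $\Gamma$ be the set of futures whose stable manifolds meet all of these curves. By (B5), the restrictions of the measures $m_p$ to $\Gamma$ agree up to factors tending to one. A point of $[u_2]$ on one of the curves whose future is not in $\Gamma$ comes, at some time $n$, within $C\theta^{k+n}$ of $\mathcal S$ or of the boundary of its strip.

Fix $n$ and the first $n$ symbols $v$. By (B1), the images at time $n$ of all the curves lie within $C\theta^{k+n}$ of one unstable curve, in one strip. Unstable curves are uniformly transverse to $\mathcal S$ and to the boundaries of the strips. So the points in question lie, at time $n$, in boundedly many balls of radius $C\theta^{k+n}$, which do not depend on $p$. By Lemma \ref{small} and (B3), for words $w$ of any fixed length,
$$\sum_w\sup_{p\in\cC}m_p\big([u_2]\cap[w]\setminus\Gamma\big)\leq\sum_{n\geq0}\ \sum_{v\in A^n}C\psi(v)\theta^{c(k+n)}\leq C\theta^{ck}.$$
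This proves (A4).

\subsection{Totoki flows and geodesic flows}
For a Totoki flow, take $Z=1$, let $\psi$ be the probability of a word, and let $\cC$ contain all pasts. Take the letters $0^51v1$, where $v=00,01,10,11$ for $\la,\lb,\lc,\ld$ respectively. Conditions (A1)--(A4) are immediate. The letters $\la$ and $\lb$ contain different numbers of ones, so their durations have irrational ratio. The same holds for $\lc$ and $\ld$. This gives (A5).

The geodesic flow on a compact negatively curved surface is a continuous factor of a special flow over a mixing shift of finite type, with a H\"older roof and a Gibbs measure, and almost every point has a single preimage \cite{Bow,BR}. A continuous map from a compact space has a continuous inverse on the set of points with a single preimage. So the two flows are finitarily isomorphic.

As before, we may assume that the roof depends on the past. Present the shift as the paths in a graph. Take $Z=1$ and $\psi(w)=\sup_p\mu_p(w)$, and let $\cC$ be the pasts that end at a fixed vertex. Let the letters be generic long loops at this vertex, whose horseshoe avoids the boundaries of the Markov rectangles. Conditions (A1)--(A4) follow from bounded distortion. The flow preserves a contact form, so temporal distance is again an area, and (A5) follows as for billiards. This completes the proof of Proposition \ref{examples}.

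\section{Concluding remarks}

The notion of finitary used in \cite{Soo,KoS,Spi} asks for more than ours: a finite window must determine the output on an interval exactly. In finite entropy that notion gives a different classification. Regard a Totoki flow as a coloured point process. Under an exact coding, some word $w$ is always accompanied by an output point at a fixed offset. Comparing the words $ww$, $w0w$, and $w1w$ shows that both gap lengths of the input lie in the group generated by the gap lengths of the output. So this group is an invariant of exact isomorphism, and entropy is not complete.

We have no useful control of the coding windows. Our proof shows only that each scale determines a fixed fraction of the output, and the scales grow very quickly.

We used bounded distortion and the growth lemma in an essential way, and they are also the main obstacles for dispersing billiards in higher dimensions.

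\begin{question}
Is the flow of a dispersing billiard with finite horizon in dimension three or more finitarily isomorphic to a Totoki flow?
\end{question}

A table with a corridor is excluded because its hitting times have heavy tails. This leaves open how such tables compare with each other.

\begin{question}
When are two Sinai billiard flows with corridors finitarily isomorphic?
\end{question}

\end{document}
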